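\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}

\newcommand\bR{\mathbb{R}}
\newcommand\bS{\mathbb{S}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cK{\mathcal{K}}
\newcommand\cX{\mathcal{X}}
\newcommand\eps{\varepsilon}
\newcommand\Per{\operatorname{Per}}
\newcommand\av[1]{\langle #1\rangle}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}

\begin{document}

\title[Nonlocal layers along minimal hypersurfaces]{Existence of transition layers along minimal hypersurfaces for boundary reactions and the fractional Allen--Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nondegenerate separating minimal hypersurface of a closed Riemannian manifold is the limit interface of solutions of the fractional Allen--Cahn equation, for every $1/2\le s<1$. The interface has multiplicity one, and the solutions have the same Morse index as the hypersurface. The same holds for harmonic functions with a bistable boundary reaction. This extends the existence theorem of Pacard and Ritor\'e to the whole range of exponents for which the limit energy is the area, including the half-Laplacian. We also show that every such hypersurface, stable or not, is a limit of nonlocal minimal surfaces of the same index. The solutions are found by minimizing the maximum of the energy over a finite-dimensional family of diffeomorphisms, so that no expansion of the algebraic tails of the layer is needed.
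\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The subject of this paper is the nonlocal bistable equation
\begin{equation}\label{eq:model}
\eps^{2s}Pu+W'(u)=0\quad\text{on }M.
\end{equation}
Here $(M,g)$ is a closed Riemannian manifold of dimension $n\ge2$, $W$ is a double-well potential with wells at $\pm1$, $\eps>0$ is small, and $P$ is a nonlocal operator of order $2s$. We have two cases in mind. For $P=(-\Delta_g)^s$, \eqref{eq:model} is the fractional Allen--Cahn equation. If $M$ is the boundary of a smooth bounded domain $\Omega\subset\bR^{n+1}$ and $P$ is the Dirichlet-to-Neumann map, then $s=1/2$ and \eqref{eq:model} is the boundary reaction problem
\begin{equation}\label{eq:boundary}
\left\{
\begin{aligned}
\Delta u&=0&&\text{in }\Omega,\\
\eps\,\partial_\nu u&=-W'(u)&&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Such equations describe phase coexistence with long-range interactions, dislocation lines in crystals, and line tension on the wall of a container.

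For the local equation, where $P=-\Delta_g$, one knows how to place a transition layer on a given minimal hypersurface. Kohn and Sternberg \cite{KS} treated isolated local minimizers of the area. Pacard and Ritor\'e \cite{PR} used a Lyapunov--Schmidt reduction to treat every nondegenerate separating minimal hypersurface, and the Morse index of such layers was determined by Chodosh and Mantoulidis \cite{CM}. De Philippis and Pigati \cite{DP} gave a variational existence proof, completing a program of Jerrard and Sternberg \cite{JS}. It uses the convergence of the gradient flow to a Brakke flow, since $\Gamma$-convergence alone does not locate unstable critical points.

Much less is known for \eqref{eq:model}. The rescaled energy $\Gamma$-converges to the area exactly when $s\ge1/2$, by the results of Alberti, Bouchitt\'e and Seppecher \cite{ABS} and of Savin and Valdinoci \cite{SV1}. This gives solutions near isolated local minimizers. For \eqref{eq:boundary} in planar domains the interface is a finite set, and solutions were constructed by D\'avila, del Pino and Musso \cite{DPM} and by Cabr\'e, C\'onsul and Kurzke \cite{CCK}. In higher dimensions, gluing constructions have been carried out for $s>1/2$ on two particular hypersurfaces of Euclidean space: the catenoid, by Chan, Liu and Wei \cite{CLW}, and the Bombieri--De Giorgi--Giusti graph, by Chan, del Pino and Wei \cite{CPW}. The obstacle is that the one-dimensional layer approaches $\pm1$ only at the rate $|\xi|^{-2s}$ \cite{CS}. Distant parts of the interface therefore interact with relative strength $\eps^{2s-1}$. At $s=1/2$ this becomes $1/|\log\eps|$, and the energy is spread over all scales between $\eps$ and $1$. To our knowledge, the analogue of the Pacard--Ritor\'e theorem has remained open for every $s\in[1/2,1)$, and for \eqref{eq:boundary} in every dimension $n+1\ge3$.

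We prove it here in all these cases and compute the Morse index of the solutions (Theorem~\ref{thm:main}). Our estimates are uniform as $s\uparrow1/2$, and so they also apply to nonlocal minimal surfaces. The convergence of such surfaces to classical ones is studied in \cite{CDSV,CFS,F}. In the converse direction, D\'avila, del Pino and Wei \cite{DPW} approximated the catenoid, and De Gaspari, Dipierro, Savin and Valdinoci \cite{DDSV} recently approximated strictly stable minimal hypersurfaces in a Euclidean ball. Theorem~\ref{thm:nms} gives the converse for closed hypersurfaces of any index.

Section~\ref{sec:main} contains the assumptions and the two theorems. Section~\ref{sec:aux} proves a lower bound for weighted energies. In Section~\ref{sec:approx} we build approximate solutions and compute how their energy changes under diffeomorphisms. Section~\ref{sec:reduction} turns the search for a saddle point into a minimization problem and concludes the proofs.

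\section{Main result}\label{sec:main}
We work under the following hypotheses.

\begin{ass}\label{ass}
\begin{enumerate}
\item (Double well) $W\in C^\infty(\bR)$, $W>0$ in $(-1,1)$, and
\[W(\pm1)=W'(\pm1)=0<W''(\pm1).\]
\item (Operator) $P$ is a real, symmetric, classical pseudodifferential operator of order $2s\in(0,2)$, with principal symbol $|\xi|_g^{2s}$ and $P1=0$. Off the diagonal, its Schwartz kernel is $-K(x,y)$ with $K>0$.
\item (Interface) $A_0\subset M$ is a smooth open set whose boundary $\Sigma\ne\emptyset$ is minimal. The second variation of the area,
\[
Q(f)=\int_\Sigma|\nabla f|^2-\big(|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)\big)f^2,
\]
has trivial kernel. Its index is denoted by $k\ge0$.
\end{enumerate}
\end{ass}

The potential need not be even, $M$ need not be orientable, and $\Sigma$ need not be connected. The operator $(-\Delta_g)^s$, which we always consider on a connected $M$, satisfies (2) by \cite{Se} and the positivity of the heat kernel. The Dirichlet-to-Neumann map satisfies (2) by \cite[Chapter~7]{T} and Hopf's lemma applied to the Poisson kernel.

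Write $\delta u=u(x)-u(y)$. The energy of $u$ in a set $S\subset M$ is
\[
\cE(u;S):=\frac14\int_S\int_MK(x,y)(\delta u)^2\,dy\,dx+\eps^{-2s}\int_SW(u),\qquad \cE(u):=\cE(u;M).
\]
The Morse index of a solution $u$ is the number of negative eigenvalues of $P+\eps^{-2s}W''(u)$.

To normalize the energy, let $c_{n,s}|x-y|^{-n-2s}$ be the function $K$ of the Euclidean operator $(-\Delta)^s$. For a function $q$ on an interval $J$, put
\[
D(q;J):=\frac{c_{1,s}}4\iint_{J\times J}\frac{(\delta q)^2}{|x-y|^{1+2s}}\,dx\,dy,\qquad I(q;J):=D(q;J)+\int_JW(q).
\]
A \emph{profile} is a smooth function $q:\bR\to[-1,1]$ equal to $\pm1$ near $\pm\infty$. For $s>1/2$, let $I_*$ be the infimum of $I(q;\bR)$ over all profiles; it is positive by Lemma~\ref{lem:1d}. Set
\[
\Lambda(\eps):=\int_\eps^1\rho^{-2s}\,d\rho,\qquad
N_\eps:=\begin{cases}(2s-1)I_*\,\Lambda(\eps)&(s>1/2),\\[2pt] \frac2\pi\,\Lambda(\eps)&(s\le1/2).\end{cases}
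\]
Thus $N_\eps\sim I_*\eps^{1-2s}$ for $s>1/2$, and $N_\eps=\frac2\pi|\log\eps|$ for $s=1/2$.

\begin{thm}\label{thm:main}
Let Assumption~\ref{ass} hold with $1/2\le s<1$. For every small $\eps>0$, equation \eqref{eq:model} has a smooth solution $U_\eps:M\to(-1,1)$ such that:
\begin{itemize}
\item As $\eps\to0$, $U_\eps\to1$ locally uniformly in $A_0$ and $U_\eps\to-1$ locally uniformly in $M\setminus\overline{A_0}$. In particular, $\{U_\eps=0\}\to\Sigma$ in the Hausdorff distance.
\item The measures $N_\eps^{-1}\cE(U_\eps;\cdot)$ converge weakly to the area measure of $\Sigma$.
\item The Morse index of $U_\eps$ is exactly $k$.
\end{itemize}
\end{thm}

For example, if $\Omega\subset\bR^3$ is bounded by a topological sphere, then each nondegenerate simple closed geodesic of $\partial\Omega$ carries a transition layer of \eqref{eq:boundary}. For a generic metric on $M$, all closed embedded minimal hypersurfaces are nondegenerate \cite{W1}, so all the separating ones are limit interfaces. If $\mathrm{Ric}>0$, then $k\ge1$, and none of these solutions is a local minimizer.

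Now let $P=(-\Delta_g)^s$ with $s<1/2$. For $A\subset M$ put $u_A:=1_A-1_{M\setminus A}$. Then $\Per_s(A):=\cE(u_A)$ does not depend on $\eps$; it is the fractional perimeter of order $2s$. We let $\partial A$ be the set of points all of whose neighborhoods meet both $A$ and $M\setminus A$ in positive measure. Following \cite{CFS}, $\partial A$ is a \emph{nonlocal minimal surface} if $\Per_s(A)$ is finite and stationary under the flow of every smooth vector field. Its Morse index is the largest dimension of a space of vector fields on which the second variation is negative definite.

\begin{thm}\label{thm:nms}
Let $M$ be connected and let Assumption~\ref{ass}\,(3) hold. For every $s<1/2$ close to $1/2$ there is a nonlocal minimal surface $\partial A_s$ of Morse index exactly $k$. As $s\uparrow1/2$,
\[
|A_s\triangle A_0|\to0,\qquad(1-2s)\Per_s(A_s)\to\tfrac2\pi|\Sigma|,
\]
and $\partial A_s\to\Sigma$ in the Hausdorff distance.
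\end{thm}

The proof obtains $u_{A_s}$ as an $L^1$ limit, as $\eps\to0$, of solutions of \eqref{eq:model} with $W=\frac14(1-u^2)^2$, values in $(-1,1)$ and bounded index. Caselli, Florit-Simon and Serra \cite{CFS} show that such limits have $C^{1,\alpha}$ boundary when $n=3,4$ and $s$ is close to $1/2$. In these dimensions $\partial A_s$ is therefore an embedded hypersurface.

\medskip
\noindent\textbf{Proof strategy.}
We extend the $k$ unstable directions of $\Sigma$ to an action $\Phi_t$ of $\bR^k$ on $M$, and minimize
\[
u\longmapsto\max_{|t|\le t_*}\cE(u\circ\Phi_{-t})
\]
over an $L^1$ neighborhood of $u_{A_0}$. White's minimax property of $\Sigma$ \cite{W2} forces a translate of the minimizer to concentrate on $\Sigma$ with multiplicity one. The main analytic step is to show that, for \emph{any} function concentrating in this way, the energy is strictly concave in $t$. We deduce this from a sharp lower bound for energies with direction-dependent weights. The maximum point on the orbit is then a solution of index $k$. Maximizing over a small family before minimizing is the idea behind Nehari's method, and concavity along families of diffeomorphisms was used for the area by Marques and Neves \cite{MN}.

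\section{Auxiliary problem}\label{sec:aux}
In order to treat both theorems at once, we call a sequence $(P_j,\eps_j)$ with $\eps_j\to0$ \emph{admissible} in either of two cases:
\begin{itemize}
\item $P_j=P$ is fixed, with $1/2\le s<1$;
\item $P_j=(-\Delta_g)^{s_j}$, with $1/4\le s_j<1/2$ and $s_j\to1/2$.
\end{itemize}
All limits are taken along such a sequence, and we usually drop the index $j$. Constants $C,c>0$ do not depend on $j$. Let $\bar s$ be the limit of $s$, and set
\[
p:=\frac1{2\bar s},\qquad E:=N_\eps^{-1}\cE,\qquad\cX:=\{u\in H^s(M):|u|\le1\}.
\]
The Riemannian distance truncated at $1$ is denoted by $d$. With $Z_s:=\int_{\bS^{n-1}}|\omega_1|^{2s}d\omega$, polar coordinates in the formula $c_{n,s}^{-1}=\int_{\bR^n}(1-\cos h_1)|h|^{-n-2s}dh$ give
\begin{equation}\label{eq:const}
c_{n,s}Z_s=2c_{1,s},\qquad c_{1,1/2}=1/\pi.
\end{equation}

A \emph{weight} is a pair $(\alpha,\beta)$ of the following kind. The function $\beta$ is continuous on $M$. The functions $\alpha=\alpha_j$ are measurable and uniformly bounded on $M\times M$, and $\alpha_j(x,\exp_x\rho\omega)$ converges uniformly, as $\rho\downarrow0$ and $j\to\infty$, to a continuous function $\alpha_0(x,\omega)$ on the unit tangent bundle. The weight is \emph{positive} if $\alpha,\beta\ge c$. We define
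\[
E[\alpha,\beta](u):=\frac1{N_\eps}\bigg(\frac14\iint\alpha K(\delta u)^2+\eps^{-2s}\int\beta W(u)\bigg).
\]
At a point $x$ of a hypersurface with unit normal $\nu$, we write
\[
\av\alpha:=Z_{\bar s}^{-1}\int_{\bS^{n-1}}\alpha_0(x,\omega)|\omega\cdot\nu|^{2\bar s}\,d\omega.
\]
This section is devoted to the following statement.

\begin{prop}\label{prop:lower}
Let $u_j\in\cX$ satisfy $E(u_j)\le C$. Then a subsequence converges in $L^1$ to $u_A$, where $A$ has finite perimeter. Along any such subsequence, and for any positive weight,
\begin{equation}\label{eq:lower}
\liminf E[\alpha,\beta](u_j)\ge\int_{\partial^*A}\av\alpha^{p}\beta^{1-p}\,d\cH^{n-1}.
\end{equation}
\end{prop}

For $\alpha=\beta=1$ and fixed $s$, this is the compactness and lower bound of \cite{ABS,SV1}, transferred to $M$. We need the exact dependence on the weight, so we give a full proof by slicing. Facts about sets of finite perimeter and their slices are taken from \cite[Chapter~3]{AFP}.

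\subsection{Kernel estimates}
For $(-\Delta_g)^s$, estimates of the following type are proved in \cite{CFS2}.

\begin{lem}\label{lem:kernel}
We have $\langle Pu,v\rangle=\frac12\iint K\,\delta u\,\delta v$ on $H^s(M)$, and
\begin{equation}\label{eq:K}
c\le Kd^{n+2s}\le C,\qquad|Kd^{n+2s}-c_{n,s}|\le Cd.
\end{equation}
Let $\Phi_t$ be a smooth family of diffeomorphisms of $M$, with $t$ in a compact ball and with Jacobians $J_t>0$. Then $K_t(x,y):=K(\Phi_tx,\Phi_ty)J_t(x)J_t(y)$ satisfies
\begin{equation}\label{eq:Kt}
K_t\ge cK,\qquad|\partial_t^lK_t|\le CK\quad(0\le l\le3).
\end{equation}
For $P=(-\Delta_g)^s$, the constants are uniform in $s\in[1/4,1/2]$.
\end{lem}
\begin{proof}
Away from the diagonal, $K$ is smooth and positive. In a chart, $K(x,y)=\tilde K(x,x-y)$ with $|\partial_x^i\partial_h^l\tilde K(x,h)|\le C|h|^{-n-2s-l}$ \cite[Chapter~7]{T}. The principal symbol contributes $c_{n,s}|h|_{g(x)}^{-n-2s}$. The remainder has order $2s-1$ and contributes $O(|h|^{1-n-2s})$. This gives \eqref{eq:K}. Since $|\Phi_tx-\Phi_ty|\ge c|x-y|$ and $|\partial_t^l(\Phi_tx-\Phi_ty)|\le C|x-y|$, the chain rule gives \eqref{eq:Kt}.

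For smooth $u$, the commutator $[[P,u],u]$ has order $2s-2<0$. Its kernel is therefore an integrable function, namely $-K(\delta u)^2$. On the other hand, $\langle[[P,u],u]1,1\rangle=-2\langle Pu,u\rangle$. The first assertion follows by polarization and density.

For the uniformity, write $K=\frac s{\Gamma(1-s)}\int_0^\infty H_\tau\,\tau^{-1-s}d\tau$, where $H_\tau$ is the heat kernel. For $\tau\ge1$, $H_\tau$ is bounded in $C^3$ and bounded below. For $\tau\le1$, the heat parametrix gives
\[
H_\tau=(4\pi\tau)^{-n/2}e^{-d^2/4\tau}\,h(\tau,x,y)+O_{C^3}(\tau),
\]
where $h$ is smooth, supported near the diagonal, and $h(0,x,x)=1$. Near the diagonal, $|\partial_t^l\,d(\Phi_tx,\Phi_ty)^2|\le Cd^2$. Integration in $\tau$ gives \eqref{eq:K} and \eqref{eq:Kt}, uniformly in $s$.
\end{proof}

\subsection{Approximation by functions of bounded variation}
We first single out a range of scales $(a,b)$ which carries a definite part of the energy.

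\begin{lem}\label{lem:scales}
Put $(a,b)=(\eps,2\eps)$ if $s>1/2$, and $(a,b)=(\eps^{2s}\Lambda^2,\Lambda^{-1})$ if $s\le1/2$, where $\Lambda=\Lambda(\eps)$. Let $0<\theta<1/2$. If $\eps$ is small and, in case $s<1/2$, $s$ is close to $1/2$, then
\begin{equation}\label{eq:scales}
a<b\le\theta,\qquad\Lambda\ge\theta^{-1},\qquad\int_a^b\rho^{-2s}d\rho\ge c\Lambda,\qquad\eps^{2s}\Lambda\le Ca,
\end{equation}
with $c,C$ independent of $\theta$. If $\bar s=1/2$, then moreover $\Lambda^{-1}\int_a^b\rho^{-2s}d\rho\to1$ and $\eps^{2s}\Lambda/a\to0$.
\end{lem}
\begin{proof}
The case $s>1/2$ is immediate. Let $1/4\le s\le1/2$. By Fatou's lemma, $\Lambda\to\infty$ as $(\eps,s)\to(0,1/2)$. With $T=(1-2s)|\log\eps|$ we have
\[
\int_\eps^{\eps^{2s}}\rho^{-2s}d\rho\le Te^{-2sT}\le1.
\]
Since $\rho^{-2s}\le\rho^{-1}$ on $(0,1)$, the parts of $(\eps,1)$ where $\rho\le a$ or $\rho\ge b$ contribute at most $1+3\log\Lambda$ to the integral $\Lambda$. All assertions follow.
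\end{proof}

Fix $r_M<1$ smaller than half the injectivity radius. For a geodesic ball $B_r$ with $\eps<r\le r_M$, define the scaled energy
\[
e(u;B_r):=\frac{\cE(u;B_r)}{r^{n-2s}\Lambda(\eps/r)}.
\]

\begin{lem}\label{lem:BV}
Suppose that \eqref{eq:scales} holds with $\eps/r$ in place of $\eps$. For each $u\in\cX$ there is a smooth $w:B_{r/2}\to[-1,1]$ such that
\[
r^{1-n}\int_{B_{r/2}}|\nabla w|+\theta^{-1}r^{-n}\int_{B_{r/2}}\big((u-w)^2+W(u)\big)\le Ce(u;B_r).
\]
\end{lem}
\begin{proof}
Use normal coordinates and rescale to $r=1$; we only need that $K\ge c|x-y|^{-n-2s}$. Write $e=e(u;B_1)$. Let $\sigma=1$ where $u\ge0$ and $\sigma=-1$ elsewhere. Then
\begin{equation}\label{eq:sigma}
\int_{B_1}(u-\sigma)^2\le C\int_{B_1}W(u)\le C\eps^{2s}\Lambda e\le Cae.
\end{equation}
Put
\[
\Xi(\rho):=\rho^{-n-1}\int_{|h|<\rho}\int_{B_{1/2}}\big(u(x+h)-u(x)\big)^2dx\,dh.
\]
By Fubini's theorem, $\int_0^{1/2}\rho^{-2s}\Xi(\rho)\,d\rho\le C\Lambda e$. Hence $\Xi(\rho)\le Ce$ for some $\rho\in(a,b)$. Let $w$ be the mollification of $\sigma$ at this scale. Since $|\delta\sigma|=\frac12(\delta\sigma)^2$,
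\begin{align*}
\int_{B_{1/2}}\big(|\nabla w|+\rho^{-1}|w-\sigma|\big)
&\le C\rho^{-n-1}\int_{|h|<\rho}\int_{B_{1/2}}|\sigma(x+h)-\sigma(x)|\,dx\,dh\\
&\le C\big(\Xi(\rho)+ae/\rho\big)\le Ce.
\end{align*}
The lemma follows from this, \eqref{eq:sigma}, and $a<\rho\le\theta$.
\end{proof}

\subsection{The one-dimensional problem and the lower bound}

\begin{lem}\label{lem:1d}
Let $s>1/2$. Then $I_*>0$. Let $J$ be a bounded open interval, and let $q_j:J\to[-1,1]$ converge in $L^1$ to a function with values $\pm1$ and $m$ jumps. Then
\[
\liminf\ \eps^{2s-1}\Big(D(q_j;J)+\eps^{-2s}\int_JW(q_j)\Big)\ge mI_*.
\]
\end{lem}
\begin{proof}
Any profile passes from $-1/2$ to $1/2$ on some interval, of length $l$ say, while staying between these values. By Morrey's inequality its energy is at least $c(l^{1-2s}+l)\ge c$.

For the second assertion we may restrict to disjoint subintervals, translate and reflect. So let $J$ be symmetric and $q_j\to\operatorname{sign}$. The function $v(\xi)=q_j(\eps\xi)$ is defined on $(-L,L)$ with $L\to\infty$, and the quantity to be estimated is $I(v;(-L,L))$. We may assume that it is bounded. Fix $R\ge1$. Since $\int_0^L(v-1)^2=o(L)$, there is an interval $J_+=(\xi_+,\xi_++3R)\subset(0,L)$ with
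\[
D(v;J_+)+\int_{J_+}(v-1)^2\to0.
\]
Let $\chi$ be the piecewise linear cutoff equal to $1$ up to $\xi_++R$ and to $0$ from $\xi_++2R$ on. Replace $v$ by $1+\chi(v-1)$ on $(0,\infty)$, and make the corresponding change on $(-\infty,0)$. Call the result $\tilde v$. The product rule for differences gives $I(\tilde v;(\xi_+,\infty))\to0$. Pairs with one point below $\xi_+$ and the other above $\xi_++R$ contribute at most $CR^{1-2s}$ to $D(\tilde v;\bR)$. The same holds on the left, and all remaining pairs are unchanged. Hence
\[
I(\tilde v;\bR)\le I(v;(-L,L))+o(1)+CR^{1-2s}.
\]
Mollifying $\tilde v$ shows that $I(\tilde v;\bR)\ge I_*$. Let $j\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
\textbf{Step 1. Compactness.}
Cover $M$ by finitely many balls $B_{r/2}$ with $r=r_M$. Since $\Lambda(\eps)=r^{1-2s}\Lambda(\eps/r)+O(1)$, the numbers $e(u_j;B_r)$ are bounded. Apply Lemma~\ref{lem:BV} with $\theta\to0$. On each ball, $u_j$ is at $L^2$ distance $o(1)$ from a bounded sequence in $BV$, and $\int W(u_j)\to0$. This proves the first assertion.

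\textbf{Step 2. Localization.}
Pass to a subsequence along which the lower limit in \eqref{eq:lower} is a limit, $\sum_j\|u_j-u_A\|_{L^1}<\infty$, and the weighted energy densities converge weakly to a measure $\mu$ on $M$. Fix $x_0\in\partial^*A$ with normal $\nu_0$, and use normal coordinates on $B=B_r(x_0)$. Freeze $\alpha_0$, $\beta$ and $\av\alpha$ at $x_0$. With $\omega=(y-x)/|y-x|$, consider the Euclidean energy
\[
T_j:=\frac{c_{n,s}}4\iint_{B\times B}\frac{\alpha_0(\omega)(\delta u_j)^2}{|x-y|^{n+2s}}+\beta\eps^{-2s}\int_BW(u_j).
\]
By \eqref{eq:K}, $\mu(\overline B)\ge(1-o_r(1))\liminf T_j/N_\eps$. We will show that
\begin{equation}\label{eq:local}
\liminf\frac{T_j}{N_\eps}\ge\Big(\frac\beta{\av\alpha}\Big)^{1-p}\frac1{Z_{\bar s}}\int_{B\cap\partial^*A}\int_{\bS^{n-1}}\alpha_0(\omega)|\omega\cdot\nu_0|^{2\bar s-1}|\omega\cdot\nu|\,d\omega\,d\cH^{n-1}.
\end{equation}
The mean of $|\nu-\nu_0|$ over $B\cap\partial^*A$ tends to $0$ as $r\to0$. So \eqref{eq:local} implies that the lower density of $\mu$ at $x_0$, with respect to the perimeter measure of $A$, is at least $\av\alpha^p\beta^{1-p}$. Differentiation of measures then yields \eqref{eq:lower}.

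\textbf{Step 3. Proof of \eqref{eq:local} for $\bar s>1/2$.}
Put $\lambda(\omega)=|\omega\cdot\nu_0|(\beta/\av\alpha)^p$, so that $Z_s^{-1}\int\alpha_0\lambda^{2s}d\omega=\beta$. For $y\in\omega^\perp$, let $J$ and $q_j$ be the slices of $B$ and $u_j$ along the line $y+\bR\omega$. Polar coordinates and \eqref{eq:const} give
\[
T_j=\frac1{Z_s}\int_{\bS^{n-1}}\alpha_0(\omega)\int_{\omega^\perp}\Big(D(q_j;J)+(\eps/\lambda)^{-2s}\int_JW(q_j)\Big)dy\,d\omega.
\]
For each $\omega$ and almost every $y$, the functions $q_j$ converge in $L^1$ to the slice of $u_A$. The number $m(y)$ of its jumps satisfies $\int_{\omega^\perp}m\,dy=\int_{B\cap\partial^*A}|\omega\cdot\nu|$. Apply Lemma~\ref{lem:1d} with $\eps/\lambda$ in place of $\eps$. The bracket, divided by $N_\eps$, has lower limit at least $\lambda^{2s-1}m(y)$. Since $p(2s-1)=1-p$, Fatou's lemma gives \eqref{eq:local}.

\textbf{Step 4. Proof of \eqref{eq:local} for $\bar s=1/2$.}
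For an open ball $B'\Subset B$, put
\[
\Xi_j(\rho,\omega):=\rho^{-1}\int_{B'}\big(u_j(x+\rho\omega)-u_j(x)\big)^2dx.
\]
Let $\sigma_j$ be the sign of $u_j$. By Lemma~\ref{lem:scales}, $\|u_j-\sigma_j\|_{L^2}^2\le C\eps^{2s}\Lambda=o(a)$. For any choice of $\rho_j\in(a,b)$, the quotients $(\sigma_j(\cdot+\rho_j\omega)-\sigma_j)/\rho_j$ converge to $\partial_\omega u_A$ as distributions. Therefore
\[
\liminf\Xi_j(\rho_j,\omega)=\liminf\frac2{\rho_j}\int_{B'}|\sigma_j(x+\rho_j\omega)-\sigma_j(x)|\,dx\ge4\int_{B'\cap\partial^*A}|\omega\cdot\nu|.
\]
For large $j$ we also have
\[
T_j\ge\frac{c_{n,s}}4\Big(\int_a^b\rho^{-2s}d\rho\Big)\int_{\bS^{n-1}}\alpha_0(\omega)\inf_{a<\rho<b}\Xi_j(\rho,\omega)\,d\omega.
\]
Divide by $N_\eps$ and use Lemma~\ref{lem:scales}, \eqref{eq:const} and Fatou's lemma. Letting $B'\uparrow B$ gives \eqref{eq:local}.
\end{proof}

\section{Construction of approximate solutions}\label{sec:approx}
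Write $u_0:=u_{A_0}$. We call a sequence $u_j\in\cX$ \emph{optimal} if $u_j\to u_0$ in $L^1$ and $\limsup E(u_j)\le|\Sigma|$. By Proposition~\ref{prop:lower}, we then have $E(u_j)\to|\Sigma|$. Near $\Sigma$ we use Fermi coordinates $(x',z)$, where $x'\in\Sigma$ and $z$ is the signed distance, positive in $A_0$.

\subsection{Optimal sequences}

\begin{prop}\label{prop:upper}
Along every admissible sequence there is an optimal sequence.
\end{prop}
\begin{proof}
Let $q$ be a profile, equal to $\pm1$ outside $[-R,R]$, and put $u=q(z/\eps)$. Fix a small $\eta>0$. Pairs with $d\ge\eta$ contribute $O(1)$ to $\cE(u)$, while $N_\eps\to\infty$.

Suppose that $\bar s>1/2$. For the remaining pairs write $x=(x',\eps\xi)$ and $y=\exp_x(\eps h)$. In these variables, the density of $\eps^{2s-1}K(\delta u)^2dx\,dy$ converges pointwise to
\[
c_{n,s}|h|^{-n-2s}\big(q(\xi+h\cdot\nabla z)-q(\xi)\big)^2.
\]
It is bounded by $C|h|^{-n-2s}\min(|h|^2,1)1_{\{|\xi|\le R+|h|\}}$, which is integrable because $1<2s<2$. Integrating out the tangential components of $h$ and adding the potential term, we get $\eps^{2s-1}\cE(u)\to I(q;\bR)|\Sigma|$. A diagonal argument with $I(q;\bR)\to I_*$ finishes this case.

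Suppose that $\bar s=1/2$. The potential term is $O(\eps^{1-2s})=O(1)$. Let $\Theta(\rho)$ be the integral of $(u(\exp_x\rho\omega)-u(x))^2$ over the unit tangent bundle. For $\rho\le\eps$ we have $\Theta(\rho)\le C\rho^2/\eps$. Next, $u=u_0$ off a set of measure $O(\eps)$, and $z(\exp_x\rho\omega)=z(x)+\rho\,\omega\cdot\nabla z+O(\rho^2)$ near $\Sigma$. Hence
\[
\Theta(\rho)=4\rho Z_{1/2}|\Sigma|+O(\eps+\rho^2)\qquad(\eps\le\rho\le\eta).
\]
By \eqref{eq:K},
\[
\cE(u)\le\frac14\int_0^\eta(c_{n,s}+C\rho)\rho^{-1-2s}\Theta(\rho)\,d\rho+O(1)\le c_{n,s}Z_{1/2}|\Sigma|\,\Lambda(\eps)+O(1).
\]
Finally, $c_{n,s}Z_{1/2}\to2/\pi$ by \eqref{eq:const}.
\end{proof}

Along an optimal sequence, the inequality \eqref{eq:lower} can be differentiated in the weight.

\begin{lem}\label{lem:weights}
For every optimal sequence and every weight,
\[
E[\alpha,\beta](u_j)\to\int_\Sigma\big(p\av\alpha+(1-p)\beta\big).
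\]
In particular, $N_\eps^{-1}\cE(u_j;\cdot)$ converges weakly to the area measure of $\Sigma$.
\end{lem}
\begin{proof}
For small $|\tau|$ the weight $(1+\tau\alpha,1+\tau\beta)$ is positive. Since $E(u_j)\to|\Sigma|$, \eqref{eq:lower} gives
\[
\liminf\tau E[\alpha,\beta](u_j)\ge\tau\int_\Sigma\big(p\av\alpha+(1-p)\beta\big)-C\tau^2.
\]
Divide by $|\tau|$ and let $\tau\to0$ from each side. For the last assertion take $\alpha(x,y)=\beta(x)$.
\end{proof}

\subsection{Expansion of the energy along the unstable directions}
Let $\varphi_1,\dots,\varphi_k$ be $L^2(\Sigma)$-orthonormal eigenfunctions of $Q$, with eigenvalues $\lambda_1\le\dots\le\lambda_k<0$. Let $\chi(z)$ be a smooth cutoff with small support, equal to $1$ near $0$. The vector fields
\[
Y_i:=-\chi(z)\varphi_i(x')\partial_z\qquad(i=1,\dots,k)
\]
commute. Hence the time-one flows $\Phi_t$ of $Y_t:=\sum t_iY_i$, for $t\in\bR^k$, satisfy $\Phi_t\circ\Phi_{t'}=\Phi_{t+t'}$. For small $t$ and $z$,
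\begin{equation}\label{eq:shear}
\Phi_t(x',z)=(x',z-\varphi_t(x')),\qquad\varphi_t:=\textstyle\sum t_i\varphi_i.
\end{equation}
Put $u^t:=u\circ\Phi_{-t}$. A change of variables shows that
\begin{equation}\label{eq:pullback}
E(u^t)=E[K_t/K,J_t](u).
\end{equation}
If $k=0$, the family consists of the identity alone, and the statements about $t$ below are trivial.

\begin{prop}\label{prop:concave}
There is a smooth function $G$ on $\bR^k$, depending only on $\bar s$ and the geometric data, such that
\[
G(t)=|\Sigma|+\frac12\sum_i\lambda_it_i^2+O(|t|^3)
\]
and such that, for every optimal sequence, $t\mapsto E(u_j^t)$ converges to $G$ in $C^2_{\rm loc}(\bR^k)$.
\end{prop}
\begin{proof}
Fix $t$ and let $L=d\Phi_t(x)$. By \eqref{eq:K}, $(K_t/K,J_t)$ is a weight with $\alpha_0=J_t^2|L\omega|^{-n-2\bar s}$. If $f$ is homogeneous of degree $-n$, then
\[
|\det L|\int_{\bS^{n-1}}f(L\omega)\,d\omega=\int_{\bS^{n-1}}f(\omega)\,d\omega.
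\]
Taking $f(h)=|h|^{-n-2\bar s}|h\cdot L^{-T}\nu|^{2\bar s}$, we find $\av\alpha=J_tm_t^{2\bar s}$ on $\Sigma$, where $m_t:=|L^{-T}\nu|$. By \eqref{eq:pullback} and Lemma~\ref{lem:weights},
\[
E(u_j^t)\to G(t):=\int_\Sigma J_t\big(p\,m_t^{1/p}+1-p\big).
\]
By \eqref{eq:Kt}, these functions of $t$ are bounded in $C^3_{\rm loc}$. So they converge in $C^2_{\rm loc}$.

The area of $\Phi_t\Sigma$ is $\int_\Sigma J_tm_t$, and $p\,m^{1/p}+1-p=m+O((m-1)^2)$. By \eqref{eq:shear}, $m_t=|dz+d\varphi_t|=1+O(|t|^2)$. Thus $G(t)=|\Phi_t\Sigma|+O(|t|^4)$, and the second variation formula for the area gives the expansion.
\end{proof}

For the local energy, second inner variations converge to the second variation of the area plus a nonnegative error, as shown by Le \cite{Le}. The term of order $(m_t-1)^2$ is its counterpart here, and the choice \eqref{eq:shear} removes it.

\section{Reduction to a minimization problem}\label{sec:reduction}

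\subsection{The limit problem}
For $A\subset M$, define $\Pi(A)\in\bR^k$ by
\[
\Pi_i(A):=\int_M(1_A-1_{A_0})\,\chi(z)\varphi_i(x').
\]
The next lemma is White's minimax theorem \cite{W2} in the $L^1$ topology; see \cite{IM,DP} for versions in the flat topology. We recall the proof by the selection principle of \cite{CL,AFM}. It uses the following consequence of the regularity theory for almost minimal boundaries (see \cite[Part~III]{Ma}; the theory is local and holds on manifolds). Suppose that $B_i\to A_0$ in $L^1$ and $\Per(B_i)\le\Per(B)+C|B\triangle B_i|$ for all sets $B$. Then, for large $i$, $\partial B_i$ is a normal graph $\{z=-f_i(x')\}$ over $\Sigma$, and $f_i\to0$ in $C^1$.

\begin{lem}\label{lem:white}
There is $\eta_0>0$ such that, if $|A\triangle A_0|\le\eta_0$, $\Pi(A)=0$ and $\Per(A)\le|\Sigma|$, then $A=A_0$ up to a null set.
\end{lem}
\begin{proof}
Otherwise there are sets $A_i$ with $\Pi(A_i)=0$, $\Per(A_i)\le|\Sigma|$ and $0<\eta_i:=|A_i\triangle A_0|\to0$. Extend the outer normal of $A_0$ to a smooth vector field of length at most $1$. The divergence theorem gives $\Per(B)\ge|\Sigma|-C_0|B\triangle A_0|$ for all $B$, with some $C_0>0$. Fix $L>0$ larger than all $|\lambda_l|$, and let $B_i$ minimize
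\[
\Per(B)+L|\Pi(B)|^2+2C_0\big||B\triangle A_0|-\eta_i\big|.
\]
Comparison with $A_i$ shows that the minimum is at most $|\Sigma|$. Hence $|B_i\triangle A_0|\le2\eta_i$. The last two terms of the functional are Lipschitz in $L^1$, so $\partial B_i$ is a graph as above. We have
\[
\Per(B_i)=|\Sigma|+\tfrac12Q(f_i)+o(\|f_i\|_{H^1}^2),\qquad\Pi_l(B_i)=\int_\Sigma f_i\varphi_l+O(\|f_i\|_{L^2}^2).
\]
Since $Q$ has no kernel, it follows that $\Per(B_i)+L|\Pi(B_i)|^2\ge|\Sigma|+c\|f_i\|_{H^1}^2$. Therefore $f_i=0$ and $\eta_i=|B_i\triangle A_0|=0$, a contradiction.
\end{proof}

We now fix three constants $\kappa,t_*,\eta_*>0$. First, we require
\begin{equation}\label{eq:kappa}
D^2G(t)\le-3\kappa\,\mathrm{Id}\qquad(|t|\le2t_*).
\end{equation}
If $|A\triangle A_0|\le\eta_*$ and $|t|\le t_*$, then \eqref{eq:shear} gives
\[
|\Pi(\Phi_tA)-t|\le C(|t|^2+\eta_*),\qquad|\Phi_tA\triangle A_0|\le C(t_*+\eta_*).
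\]
Take $t_*$, and then $\eta_*$, so small that these bounds are at most $t_*/2$ and $\eta_0$ respectively. The continuous map $t\mapsto t-\Pi(\Phi_tA)$ then sends the ball $\{|t|\le t_*/2\}$ into itself, and so has a fixed point $\tau$. Lemma~\ref{lem:white}, applied to $\Phi_\tau A$, gives the implication
\begin{equation}\label{eq:rigid}
|A\triangle A_0|\le\eta_*,\quad\sup_{|t|\le t_*}\Per(\Phi_tA)\le|\Sigma|
\quad\Longrightarrow\quad\Phi_\tau A=A_0\ \text{ for some }|\tau|\le t_*/2.
\end{equation}

\subsection{The minimization problem}
Define
\[
F(u):=\max_{|t|\le t_*}E(u^t),\qquad\cB:=\{u\in\cX:\|u-u_0\|_{L^1}\le\eta_*\}.
\]
For fixed $(P,\eps)$, a minimizing sequence for $F$ in $\cB$ is bounded in $H^s$, so a subsequence converges almost everywhere. By \eqref{eq:pullback} and Fatou's lemma, the limit is a minimizer. We make three successive choices:
\begin{itemize}
\item $v$ minimizes $F$ in $\cB$;
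\item $t'$ minimizes $\|v^{t'}-u_0\|_{L^1}$ over $|t'|\le t_*/2$;
\item $t''$ maximizes $E(v^{t'+t''})$ over $|t''|\le2t_*$.
\end{itemize}
Our candidate solution is $U=U_\eps:=v^{t'+t''}$.

\begin{prop}\label{prop:minimax}
Along every admissible sequence, $U$ is optimal. For large $j$, $U$ minimizes $F$ in $\cB$, and
\begin{equation}\label{eq:peak}
E(U^t)\le E(U)-\kappa|t|^2\qquad(|t|\le t_*).
\end{equation}
\end{prop}
\begin{proof}
The functions of Proposition~\ref{prop:upper} eventually lie in $\cB$. By Proposition~\ref{prop:concave} and \eqref{eq:kappa}, their values under $F$ tend to $\max_{|t|\le t_*}G=|\Sigma|$. Hence $\limsup F(v)\le|\Sigma|$.

By Proposition~\ref{prop:lower}, every subsequence has a further subsequence along which $v\to u_A$ in $L^1$, with $|A\triangle A_0|\le\eta_*$. Then $v^t\to u_{\Phi_tA}$, and \eqref{eq:lower} gives $\Per(\Phi_tA)\le|\Sigma|$ for all $|t|\le t_*$. By \eqref{eq:rigid}, $v^\tau\to u_0$ for some $|\tau|\le t_*/2$. The choice of $t'$ now implies that $v^{t'}\to u_0$ along the whole sequence. As $E(v^{t'})\le F(v)$, the sequence $v^{t'}$ is optimal.

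By Proposition~\ref{prop:concave}, $t\mapsto E(v^{t'+t})$ converges to $G$ in $C^2$ on $\{|t|\le2t_*\}$. So $t''\to0$, and for large $j$ the Hessian of this function is at most $-2\kappa\,\mathrm{Id}$. This proves \eqref{eq:peak}, and also shows that $U\to u_0$ in $L^1$. For large $j$ we thus have $U\in\cB$ and $|t'+t''|\le t_*$. Therefore $F(U)=E(U)\le F(v)$, so $U$ is a minimizer and is optimal.
\end{proof}

\begin{prop}\label{prop:solution}
For large $j$, $U$ is a smooth solution of \eqref{eq:model} with $|U|<1$ and Morse index $k$. Moreover,
\begin{equation}\label{eq:quasi}
\cE(U;S)\le C\cE(w;S)\quad\text{whenever }w\in\cB\text{ and }w=U\text{ outside }S.
\end{equation}
\end{prop}
\begin{proof}
Fix $j$ so large that Proposition~\ref{prop:minimax} applies and $\|U-u_0\|_{L^1}<\eta_*$. In Steps 1 and 2, the error terms may depend on $j$ and on $\psi$. For $\psi\in H^s\cap L^\infty$, the function $(\tau,t)\mapsto E((U+\tau\psi)^t)$ is $C^3$, by \eqref{eq:pullback} and \eqref{eq:Kt}. Taylor's formula and \eqref{eq:peak} give, for $|\tau|\le1$ and $|t|\le t_*$,
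\begin{equation}\label{eq:taylor}
\begin{aligned}
E((U+\tau\psi)^t)\le{}&E(U)-\kappa|t|^2+\tau E'(U)[\psi]+\tau\,\ell(\psi)\cdot t+\frac{\tau^2}2E''(U)[\psi,\psi]\\
&+O\big(|\tau||t|^2+\tau^2|t|+|\tau|^3\big),
\end{aligned}
\end{equation}
where $\ell(\psi)\in\bR^k$ is linear in $\psi$.

\textbf{Step 1. The equation.}
Let $w\in\cX$ and $\psi=w-U$. Then $U+\tau\psi\in\cB$ for small $\tau>0$. Maximizing \eqref{eq:taylor} in $t$, we get
\[
E(U)=F(U)\le F(U+\tau\psi)\le E(U)+\tau E'(U)[\psi]+O(\tau^2).
\]
Hence $E'(U)[w-U]\ge0$. Take $L\ge\eps^{-2s}\max_{[-1,1]}|W''|$, and let $w\in H^s$ solve
\[
(P+L)w=LU-\eps^{-2s}W'(U).
\]
The right-hand side is a nondecreasing function of $U\in[-1,1]$, so it lies in $[-L,L]$. Testing with $(w-1)_+$ and $(-1-w)_+$ shows that $w\in\cX$. For this $w$, the inequality above reads $\langle(P+L)(U-w),w-U\rangle\ge0$. Thus $U=w$, which is \eqref{eq:model}. Elliptic regularity in H\"older--Zygmund spaces \cite[Chapter~13]{T} and iteration show that $U$ is smooth.

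Suppose that $U(x_0)=1$. Then $f=1-U\ge0$ vanishes to second order at $x_0$, and $Pf(x_0)=0$. In every H\"older norm of order less than $2$, $f$ is a limit of nonnegative functions vanishing near $x_0$. Hence $Pf(x_0)=-\int K(x_0,y)f(y)\,dy$, and so $U\equiv1$. This is impossible for large $j$, since $U\to u_0$. The value $-1$ is excluded in the same way.

\textbf{Step 2. The index.}
Let $\psi$ be smooth with $\ell(\psi)=0$. Since $|U|<1$, we have $U+\tau\psi\in\cB$ for small $|\tau|$. Now \eqref{eq:taylor} gives
\[
E(U)\le F(U+\tau\psi)\le E(U)+\frac{\tau^2}2E''(U)[\psi,\psi]+O(|\tau|^3).
\]
So $E''(U)$ is nonnegative on a subspace of codimension at most $k$, and the index is at most $k$. On the other hand, $U$ is a smooth critical point, so \eqref{eq:peak} implies
\begin{equation}\label{eq:negative}
E''(U)[Y_tU,Y_tU]=\frac{d^2}{d\tau^2}\Big|_{\tau=0}E(U^{\tau t})\le-2\kappa|t|^2\qquad(t\in\bR^k).
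\end{equation}
Hence the index is at least $k$.

\textbf{Step 3. Proof of \eqref{eq:quasi}.}
Choose $|t|\le t_*$ with $E(w^t)=F(w)$. Then $E(w^t)\ge F(U)\ge E(U^t)$. Write both sides by \eqref{eq:pullback}, and cancel the terms that involve only points outside $S$. The weights $K_t/K$ and $J_t$ lie between two positive constants independent of $j$. So what remains of the two sides is comparable to $N_\eps^{-1}\cE(w;S)$ and $N_\eps^{-1}\cE(U;S)$ respectively.
\end{proof}

Inequality \eqref{eq:quasi} rules out small droplets of the wrong phase away from $\Sigma$.

\begin{prop}\label{prop:clear}
Let $\cK\subset M\setminus\Sigma$ be compact, and let $0<r_0\le r_M$ satisfy $2r_0<d(\cK,\Sigma)$. There is $R>0$, depending only on the data, such that along every admissible sequence
\[
\sup_{x_0\in\cK}\ \sup_{R\eps\le r\le r_0}\ r^{-n}\int_{B_r(x_0)}(U-u_0)^2\to0.
\]
\end{prop}
The proof is given in Appendix~\ref{app}.

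\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Every sequence $\eps_j\to0$ is admissible. So Proposition~\ref{prop:solution} holds for all small $\eps$, and it gives the solution and its index. The energy measures converge by Proposition~\ref{prop:minimax} and Lemma~\ref{lem:weights}.

Since $\|PU_\eps\|_{L^\infty}\le C\eps^{-2s}$, the H\"older--Zygmund norm of $U_\eps$ of order $2s$ is at most $C\eps^{-2s}$. Interpolation with $|U_\eps|\le1$ gives $\|U_\eps\|_{C^{1/2}}\le C\eps^{-1/2}$. Thus $U_\eps$ is equicontinuous on the scale $\eps$. Proposition~\ref{prop:clear} with $r=R\eps$ now shows that $U_\eps\to u_0$ uniformly on $\cK$. Finally, for small $\eps$ the function $U_\eps$ changes sign in any given ball centered on $\Sigma$. This gives the convergence of the zero sets.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:nms}]
Take $W=\frac14(1-u^2)^2$. Propositions~\ref{prop:minimax} and~\ref{prop:solution} apply to every admissible sequence. Hence there are $s_0<1/2$ and $\eps_0>0$ such that their assertions for large $j$ hold whenever $s_0<s<1/2$ and $\eps<\eps_0$.

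Fix such an $s$ and let $\eps\to0$. Then $N_\eps\to2/(\pi(1-2s))$. Since $s<1/2$, we have $u_0\in\cB$, so $E(U_\eps)\le F(u_0)$ stays bounded. Along a sequence, $U_\eps$ therefore converges almost everywhere to some $u_{A_s}\in\cB$. Let $t$ maximize $\Per_s(\Phi_tA_s)$ over $|t|\le t_*$. From $F(U_\eps)\le F(u_{A_s})$ we get
\[
\frac14\iint K_t(\delta U_\eps)^2+\eps^{-2s}\int J_tW(U_\eps)\le\frac14\iint K_t(\delta u_{A_s})^2.
\]
By Fatou's lemma, $\eps^{-2s}\int W(U_\eps)\to0$ and the double integrals converge. Consequently $K(\delta U_\eps)^2\to K(\delta u_{A_s})^2$ in $L^1(M\times M)$.

Let $\Psi_\tau$ be the flow of a smooth vector field $Y$. By \eqref{eq:Kt}, the functions $\tau\mapsto\cE(U_\eps\circ\Psi_{-\tau})$ converge to $\Per_s(\Psi_\tau A_s)$ in $C^2_{\rm loc}$. At $\tau=0$ their first derivatives vanish, and their second derivatives are $\cE''(U_\eps)[YU_\eps,YU_\eps]$. So $A_s$ is stationary, and its second variation is a pointwise limit of quadratic forms in $Y$ of index at most $k$. Its index is therefore at most $k$. It equals $k$ by \eqref{eq:negative}.

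Now let $s_j\uparrow1/2$. For each $j$, choose $\eps_j$ in the above sequence so small that $\eps_j$, $\|U-u_{A_{s_j}}\|_{L^1}$ and $|E(U)-\frac\pi2(1-2s_j)\Per_{s_j}(A_{s_j})|$ are all below $1/j$. This is an admissible sequence, so $U$ is optimal. The two limits in the theorem follow.

The convergence in $L^1$ implies that $\partial A_{s_j}$ eventually meets any given ball centered on $\Sigma$. Suppose that, along a subsequence, $\partial A_{s_j}$ also contains points at a fixed positive distance from $\Sigma$. Then $A_{s_j}\triangle A_0$ has density points $x_j$ in a fixed compact set $\cK\subset M\setminus\Sigma$. Choose $r_j\le r_0$ so that $A_{s_j}\triangle A_0$ fills at least half of $B_{r_j}(x_j)$. After decreasing $\eps_j$, we have $R\eps_j\le r_j$ and $r_j^{-n}\int_{B_{r_j}(x_j)}(U-u_0)^2\ge c$. This contradicts Proposition~\ref{prop:clear}.
\end{proof}

\section{Conclusion}
A nondegenerate separating minimal hypersurface carries a transition layer of the same Morse index, both for boundary reactions and for the fractional Allen--Cahn equation with any $s\ge1/2$. It is also a limit of nonlocal minimal surfaces of that index. The long-range interaction enters the existence proof only through the leading order of the energy and the kernel bound \eqref{eq:Kt}. This is why the logarithmic case $s=1/2$ can be treated together with the others.

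We have not shown that the solutions are locally unique or nondegenerate, nor that their level sets converge smoothly. When $\Sigma$ belongs to a continuous family of minimal hypersurfaces, we expect the next term of the energy to select the position of the layer, as the renormalized energy does in planar domains \cite{CCK}. These questions require finer estimates than the ones used here.

\appendix
\section{Proof of Proposition~\ref{prop:clear}}\label{app}
For minimizers in Euclidean space, density estimates are due to Savin and Valdinoci \cite{SV2}. Since $U$ satisfies only \eqref{eq:quasi}, we argue directly by a De Giorgi type iteration.

The two phases are treated alike, so let $x_0\in\cK\cap A_0$. All balls are centered at $x_0$. Put
\[
\zeta:=1-U,\qquad V(r):=r^{-n}\int_{B_r}\zeta^2,\qquad e(r):=e(U;B_r).
\]
Let $\theta\in(0,1/2)$, to be fixed in Step 3; the constants $C$ below do not depend on it. By Lemma~\ref{lem:scales} there is $R\ge\max(16,\theta^{-1})$ such that, for large $j$, \eqref{eq:scales} holds with $\eps/r$ in place of $\eps$ whenever $r\ge R\eps/4$. In Steps 1 and 2 we take $R\eps\le r\le r_0$.

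\medskip
\noindent\textbf{Step 1: Estimate of $V$.}
We claim that if $V(r)+e(r)\le\eta$ with $\eta$ small, then
\begin{equation}\label{eq:V}
V(r/2)\le C\eta^{n/(n-1)}+C\theta\eta.
\end{equation}
Let $w$ be given by Lemma~\ref{lem:BV}. Then $\int_{B_{r/2}}(1-w)^2\le C\eta r^n$, so $(\frac12-w)_+$ vanishes on at least half of $B_{r/2}$. The Sobolev--Poincar\'e inequality for this function gives
\[
|\{w<0\}|\le C\Big(\int_{B_{r/2}}|\nabla w|\Big)^{n/(n-1)}\le C\eta^{n/(n-1)}r^n.
\]
Where $U\ge-1/2$ we have $\zeta^2\le CW(U)$. Elsewhere, either $w<0$ or $|U-w|\ge1/2$. Hence $\zeta^2\le C\big(W(U)+1_{\{w<0\}}+(U-w)^2\big)$, and Lemma~\ref{lem:BV} gives \eqref{eq:V}.

\medskip
\noindent\textbf{Step 2: Estimate of $e$.}
For $r/4<\rho<r/3$, set
\[
\phi:=\min\big(1,\eps^{-1}(d(\cdot,x_0)-\rho)_+\big),\qquad w:=1-\phi\zeta,\qquad S:=B_{\rho+\eps},\qquad T:=S\setminus B_\rho.
\]
We have $w=U$ outside $S$, and $U\le w\le1=u_0$ in $S$. So $w\in\cB$. Moreover, $\delta w=\phi(x)\,\delta U-\zeta(y)\,\delta\phi$, and $W(w)\le C\zeta^21_T$ in $S$. By \eqref{eq:quasi},
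\begin{equation}\label{eq:cacc}
\cE(U;B_{r/4})\le C\cE(U;T)+C\int_M\zeta^2\,\Gamma_\rho,\qquad\Gamma_\rho(y):=\eps^{-2s}1_T(y)+\int_MK(\delta\phi)^2dx.
\end{equation}
From \eqref{eq:K} and $S\subset B_{5r/12}$ we obtain
\[
\Gamma_\rho(y)\le
\begin{cases}
C\big(\eps+|d(y,x_0)-\rho|\big)^{-2s}&(y\in B_{r/2}),\\
Cr^n\,d(y,x_0)^{-n-2s}&(y\notin B_{r/2}).
\end{cases}
\]
Average \eqref{eq:cacc} over $\rho$. The mean of $\cE(U;T)$ is at most $C(\eps/r)\cE(U;B_r)$. In $B_{r/2}$, the mean of $\Gamma_\rho$ is at most $Cr^{-2s}\Lambda(\eps/r)$. A decomposition into dyadic annuli bounds the integral over $M\setminus B_{r/2}$ by
\[
Cr^{n-2s}\Big(\sup_{[r,r_0]}V+(r/r_0)^{2s}\Big).
\]
Finally, $\theta^{-1}\le\Lambda(\eps/r)\le C\Lambda(4\eps/r)$ and $\eps/r\le\theta$. Therefore
\begin{equation}\label{eq:e}
e(r/4)\le C\theta e(r)+CV(r/2)+C\theta\sup_{[r,r_0]}V+C\frac{(r/r_0)^{2s}}{\Lambda(\eps/r)}.
\end{equation}
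The last term tends to $0$ uniformly in $r\in[R\eps,r_0]$. Indeed, for any fixed $\bar r>0$, it is at most $C(\bar r/r_0)^{1/2}$ when $r\le\bar r$, and at most $C/\Lambda(\eps/\bar r)\to0$ when $r\ge\bar r$.

\medskip
\noindent\textbf{Step 3: Iteration.}
Let $r_l=4^{-l}r_0$. Suppose that $V+e\le\eta$ at the radii $r_0,\dots,r_l$, and that $r_l\ge R\eps$. Then $V\le4^n\eta$ on $[r_l,r_0]$, and $V(r_{l+1})\le2^nV(r_l/2)$. By \eqref{eq:V} and \eqref{eq:e},
\[
V(r_{l+1})+e(r_{l+1})\le C\big(\eta^{1/(n-1)}+\theta\big)\eta+o(1),
\]
where $o(1)$ is uniform in $l$ and $x_0$. Fix $\theta$ with $C\theta\le1/4$; this fixes $R$. For each small $\eta$, the right-hand side is then at most $\eta$ when $j$ is large.

The induction can be started: $V(r_0)+e(r_0)\to0$ uniformly in $x_0$, because $U\to u_0$ in $L^1$ and, by Lemma~\ref{lem:weights}, the energy concentrates on $\Sigma$. We conclude that $V\le4^n\eta$ on $[R\eps,r_0]$ for large $j$. Since $\eta$ is arbitrarily small, the proposition is proved. \qed

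\end{document}
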